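\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coroalph}[theoalph]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{mainlemm}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\mk}{\mathfrak{m}_k}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Parabolic points need not be isolated]{Parabolic points need not be isolated in positive characteristic}
\author{Claude}
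\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindahl and Rivera-Letelier conjectured that, over an ultrametric field of characteristic~$p>0$, a parabolic fixed point of an analytic germ of infinite order is isolated as a periodic point.
We disprove this for every~$p$, with an explicit polynomial having coefficients in~$\F_p[t]$.
We also determine exactly which sequences of ramification numbers force a parabolic point to be isolated: in the upper numbering, they are those satisfying $u_{n+1}\le pu_n$ for all large~$n$.
This contains the generic cases of the conjecture that were previously known.
\end{abstract}

\maketitle

\section{Introduction}

This article is about whether other cycles can accumulate on a \emph{parabolic} cycle, that is, on a cycle whose multiplier is a root of unity.
Over an ultrametric field of characteristic zero they cannot, unless an iterate of the map is locally the identity, see~\cite{Lub94} and~\cite[\S3]{Riv03}.
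In positive characteristic, Lindahl and Rivera-Letelier showed that an indifferent periodic point that is not parabolic is always isolated~\cite[Corollary~1.1]{LR16a}, and they made the following conjecture for the remaining case.

\begin{conj}[\cite{LR16a}, Conjecture~1.2]
\label{c:conjecture}
Let~$z_0$ be a parabolic periodic point of an analytic map over an ultrametric field of positive characteristic.
If no iterate of the map is the identity near~$z_0$, then~$z_0$ is isolated as a periodic point.
\end{conj}

They proved it in~\cite{LR16b} for minimally ramified germs, which are generic among germs with a given multiplier.
Lindahl and Nordqvist~\cite{LN18} treated $2$-ramified germs.
Nordqvist and Rivera-Letelier~\cite{NR20} treated generic fixed points of multiplicity at most the characteristic~$p$, settling a conjecture of Kallal and Kirkpatrick~\cite{KK21}, and Nordqvist~\cite{Nor21} extended this to generic fixed points of each multiplicity not congruent to~$1$ modulo~$p$.
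The hypothesis of each of these results is a condition on the ramification numbers, whose definition we now recall.

Throughout the paper, $p$ is a prime number and~$k$ is an algebraically closed field of characteristic~$p$, complete for a nontrivial ultrametric norm~$|\cdot|$.
Every ultrametric field of characteristic~$p$ embeds in such a field.
We denote by~$\Ok$ the ring of integers of~$k$ and by~$\mk$ its maximal ideal.
A power series~$f$ is \emph{parabolic} if~$f(0)=0$ and~$f'(0)$ is a root of unity, and it has \emph{infinite order} if none of its iterates~$f^n$, $n \ge 1$, is the identity.

\begin{defi}
Let~$g(z)=z+\cdots$ be a power series over a field of characteristic~$p$.
Its \emph{lower} and \emph{upper ramification numbers} are, for~$n\ge0$,
$$ i_n(g):=\ord\left(\frac{g^{p^n}(z)-z}{z}\right)
\quad\text{and}\quad
u_n(g):=i_0(g)+\sum_{j=1}^n\frac{i_j(g)-i_{j-1}(g)}{p^j}. $$
Both are~$+\infty$ if~$g^{p^n}$ is the identity.
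Otherwise, $\delta_n(g)$ denotes the coefficient of the lowest degree term of~$g^{p^n}(z)-z$.
The ramification numbers of a parabolic power series~$f$ are those of~$f^q$, where~$q$ is the order of~$f'(0)$.
\end{defi}

We disprove the conjecture, and we find all the sequences of ramification numbers for which it holds.

\begin{maintheo}
Conjecture~\ref{c:conjecture} is false in every positive characteristic, even for polynomials.
Moreover, for a parabolic power series~$f$ in~$k[[z]]$ of infinite order, with upper ramification numbers~$(u_n)_{n\ge0}$, the following are equivalent.
\begin{enumerate}
\item[(a)] We have~$u_{n+1}\le pu_n$ for every sufficiently large~$n$.
\item[(b)] The origin is isolated as a periodic point of every convergent parabolic power series over~$k$ having the same multiplier and the same ramification numbers as~$f$.
\end{enumerate}
\end{maintheo}

This follows from Theorems~\ref{t:polynomial}, \ref{t:isolated}, and~\ref{t:prescribed} below.

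\subsection{A polynomial with small cycles}
\label{ss:polynomial}
Fix~$t$ in~$k$ with~$0<|t|<1$.
Given a power~$Q$ of~$p$, define the integers
$$ \theta:=p^pQ,\quad B:=Q(1+p+\cdots+p^{p-2}),\quad W:=pB+\theta, $$
$$ c:=\theta^p/p,\quad L:=Q^{p+2}, $$
and the polynomials
\begin{gather*}
G(z):=(1+z)(t+z)^pz^{p^2},\\
M_1(z):=z^{p+pQ+c+pc\theta+pL},\qquad M_2(z):=z^{1+p\theta+pc+pcQ+L},\\
H(z):=G(z)^Q+M_1(z)+M_2(z).
\end{gather*}

\begin{theoalph}
\label{t:polynomial}
Suppose~$Q$ is sufficiently large in terms of~$p$.
Then for every sufficiently large integer~$\ell$, the parabolic polynomial
$$ P(z):=z+z^W+z^BH(z)^{Q^3} $$
has a periodic point of norm~$|t|^{s_\ell}$, where~$s_\ell:=Q^{2-p}\theta^{p^\ell-1}$.
In particular, the origin is not isolated as a periodic point of~$P$.
\end{theoalph}

Since~$\deg P\ge2$, no iterate of~$P$ is locally the identity.
The periodic points we find are algebraic over~$\F_p(t)$; we do not claim that they lie in a fixed finite extension.
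We have not tried to minimize the degree of~$P$.

\subsection{Ramification numbers that force isolation}
A convergent parabolic power series has coefficients in~$\Ok$ after a linear change of coordinate, which preserves its ramification numbers.

\begin{theoalph}
\label{t:isolated}
Let~$f$ be a parabolic power series in~$\Ok[[z]]$ of infinite order, let~$q$ be the order of~$f'(0)$, and put~$u_n:=u_n(f^q)$ and~$\delta_n:=\delta_n(f^q)$.
If~$u_{n+1}\le pu_n$ for every sufficiently large~$n$, then the origin is isolated as a periodic point of~$f$.

This hypothesis holds as soon as~$u_{n+1}<pu_n$ for a single~$n$.
For such an~$n$, every periodic point~$z_0$ of~$f$ in~$\mk$ of minimal period greater than~$qp^n$ satisfies
\begin{equation}
\label{e:bound}
|z_0|\ge\left|\frac{\delta_{n+1}}{\delta_n}\right|^{\frac{1}{qp^{n+1}}}.
\end{equation}
\end{theoalph}

For a minimally ramified power series we have~$u_n=q(n+1)$.
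When~$p$ is odd, \eqref{e:bound} with~$n=0$ is then the bound of~\cite[Theorem~B]{LR16b}.
In terms of lower ramification numbers, we obtain the following criterion.

\begin{coroalph}
\label{c:growth}
Let~$f$ be a parabolic power series in~$\Ok[[z]]$ with lower ramification numbers~$(i_n)_{n\ge0}$.
If for some~$n$ we have
$$ i_n<\frac{p^{2n+1}+1}{p+1}\,i_0, $$
then the origin is isolated as a periodic point of~$f$.
\end{coroalph}

In the results of~\cite{LR16b,LN18,NR20,Nor21} quoted above we have~$i_n=O(p^n)$, so the corollary covers all of them.
The next result shows that the hypothesis of Theorem~\ref{t:isolated} cannot be weakened.

\begin{theoalph}
\label{t:prescribed}
Let~$\gamma$ in~$k$ be a root of unity of order~$q$.
Let~$(u_n)_{n\ge0}$ be a sequence of positive multiples of~$q$ such that~$p\nmid u_0$, and such that for each~$n \ge 0$
$$ \text{either}\quad u_{n+1}=pu_n,\quad\text{or}\quad u_{n+1}>pu_n\ \text{ and }\ p\nmid u_{n+1}. $$
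Suppose the second alternative occurs infinitely often.
Then there is a power series~$f(z)=\gamma z+\cdots$ in~$\Ok[[z]]$ with upper ramification numbers~$(u_n)_{n \ge 0}$, for which the origin is not isolated as a periodic point.
\end{theoalph}

For example, $\gamma=1$ and~$u_n=1+p+\cdots+p^n$ give a counterexample with~$i_n=1+p^2+\cdots+p^{2n}$.
So the growth rate~$p^{2n}$ in Corollary~\ref{c:growth} is optimal.

\subsection{Strategy and organization}
In~\S\ref{s:preliminaries} we recall the classical restrictions on a sequence of ramification numbers.
The Main Lemma, in~\S\ref{s:reduction}, shows that they persist when the order of vanishing at the origin is replaced by the Gauss valuation of a disk.
Theorem~\ref{t:isolated} follows from this and from the concavity of Gauss valuations.

In~\S\ref{s:prescribed} we prove Theorem~\ref{t:prescribed} and deduce the Main Theorem.
We build a $\Z_p$-tower of disks whose branch points tend to the origin, and then pass to the limit as in the field of norms of Fontaine and Wintenberger~\cite{Win83}.
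The finite levels are equal characteristic deformations of cyclic covers, of the kind used by Pop in his proof of the Oort conjecture~\cite{Pop14}; see also Dang's work on towers~\cite{Dan20}.

The proof of Theorem~\ref{t:polynomial}, in~\S\ref{s:polynomial}, is elementary and does not depend on~\S\S\ref{s:reduction}--\ref{s:prescribed}.
As in~\cite[Exemple~3.19]{Riv03} and~\cite{LR16b}, it studies the iterates through the difference operator~$\phi\mapsto\phi\circ P-\phi$.

\section{Periodic points and ramification numbers}
\label{s:preliminaries}

\subsection{Preliminaries}
\label{ss:gauss}
Let~$v$ be the valuation of~$k$, normalized by~$v(t)=1$ for the element~$t$ fixed in~\S\ref{ss:polynomial}.
For~$s>0$, the \emph{Gauss valuation}~$v_s$ on~$\Ok[[z]]$ is defined by
$$ v_s\Big(\sum_i\phi_iz^i\Big):=\min_i\big(v(\phi_i)+is\big). $$
For~$\phi\ne0$, the function~$s\mapsto v_s(\phi)$ is concave and piecewise affine, with finitely many corners in~$[s_0,+\infty)$ for each~$s_0>0$.
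By the theory of Newton polygons, it has a corner at~$s$ if and only if~$\phi$ has a zero of valuation~$s$.
For large~$s$ it equals~$v(\phi_d)+ds$, where~$d=\ord\phi$.

The following facts are from~\cite[Lemmas~2.1 and~2.2]{LR16a} and~\cite[Lemma~2.4]{LR16b}.

\begin{lemm}
\label{l:periodic}
Let~$f$ be a parabolic power series in~$\Ok[[z]]$ of infinite order, and let~$q$ be the order of~$f'(0)$.
Each periodic point of~$f$ in~$\mk\setminus\{0\}$ has minimal period~$qp^m$ for some~$m\ge0$.
For~$m\ge1$, the series~$f^{qp^{m-1}}(z)-z$ divides~$f^{qp^m}(z)-z$ in~$\Ok[[z]]$, and each periodic point~$z_0$ in~$\mk$ of minimal period~$qp^m$ satisfies
$$ |z_0|^{qp^m}\ge|\delta_m(f^q)/\delta_{m-1}(f^q)|. $$
\end{lemm}

\subsection{Upper ramification numbers}
The finite upper ramification numbers are integers, by Sen's theorem~\cite{Sen69}.
The next proposition is classical, compare~\cite{LS98} and~\cite[\S2]{Kea03}.

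\begin{prop}
\label{p:classical}
Let~$g(z)=z+\cdots$ be a power series over a perfect field~$F$ of characteristic~$p$.
Put~$u_n:=u_n(g)$ and~$u_{-1}:=0$, and let~$n\ge-1$ be such that~$u_{n+1}$ is finite.
\begin{enumerate}
\item[1.] If~$u_{n+1}<pu_n$, then for all~$m\ge n$ we have~$u_{m+1}-u_m=u_{n+1}-u_n$ and~$u_{m+1}<pu_m$.
\item[2.] If~$u_{n+1}>pu_n$ and~$p\mid u_{n+1}$, then~$u_{n+2}=\big(2-\frac1p\big)u_{n+1}<pu_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
If~$g$ has infinite order, then by Wintenberger's theorem~\cite{Win04} it is obtained, through the field of norms, from a totally ramified $\Z_p$-extension of a complete discretely valued field~$K$ with residue field~$F$.
The upper breaks of this extension are~$u_0,u_1,\ldots$, see~\cite{Win83}.
If~$g$ has finite order, its finite upper ramification numbers are the upper breaks of~$F(\!(z)\!)$ over the fixed field~$K$ of~$g$.
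Let~$e\le+\infty$ be the normalized valuation of~$p$ in~$K$.
If~$e$ is finite, then so are all the~$u_m$.

The breaks of a cyclic extension of~$K$ obey the following rule~\cite{Mar71}.
If~$u_m\ge\frac{e}{p-1}$, then~$u_{m+1}=u_m+e$.
Otherwise, either~$u_{m+1}=pu_m$, or~$u_{m+1}=\frac{pe}{p-1}$, or~$pu_m<u_{m+1}<\frac{pe}{p-1}$ and~$p\nmid u_{m+1}$.
So the hypothesis of part~1 implies~$u_n>\frac e{p-1}$, and that of part~2 implies~$u_{n+1}=\frac{pe}{p-1}$.
In both cases the conclusion follows from the same rule.
\end{proof}

\section{A reduction}
\label{s:reduction}
In this section, $g(z)=z+\cdots$ is a power series in~$\Ok[[z]]$ of infinite order.
For~$n\ge0$ and~$s>0$, put
$$ I_n(s):=v_s\left(\frac{g^{p^n}(z)-z}{z}\right)
\quad\text{and}\quad
U_n(s):=I_0(s)+\sum_{j=1}^n\frac{I_j(s)-I_{j-1}(s)}{p^j}. $$
For large~$s$, depending on~$n$, we have~$I_n(s)=v(\delta_n(g))+i_n(g)s$, and~$U_n$ is affine of slope~$u_n(g)$.
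The divisibility in Lemma~\ref{l:periodic} gives
$$ I_j(s)-I_{j-1}(s)\ge(i_j(g)-i_{j-1}(g))s $$
for every~$s>0$, and therefore
\begin{equation}
\label{e:U lower}
U_n(s)\ge u_n(g)s>0.
\end{equation}

We reduce Theorem~\ref{t:isolated} to the following analogue of Proposition~\ref{p:classical}.
For related restrictions on cyclic extensions of $p$-adic fields with imperfect residue field, see~\cite{Wew11}.

\begin{mainlemm}
For every~$n\ge0$ and~$s>0$, the following properties hold.
\begin{enumerate}
\item[1.] If~$U_{n+1}(s)<pU_n(s)$, then
$$ U_{m+1}(s)-U_m(s)=U_{n+1}(s)-U_n(s)\quad\text{for all~$m\ge n$.} $$
\item[2.] If~$U_{n+1}(s)>pU_n(s)$, and~$U_{n+1}$ is affine near~$s$ with slope in~$p\Z$, then~$U_{n+2}(s)=\big(2-\frac1p\big)U_{n+1}(s)$.
\end{enumerate}
\end{mainlemm}

\subsection{Proof of Theorem~\ref{t:isolated} and Corollary~\ref{c:growth} assuming the Main Lemma}

\begin{proof}[Proof of Theorem~\ref{t:isolated}]
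Put~$g:=f^q$.
By Proposition~\ref{p:classical}, a single inequality~$u_{n+1}<pu_n$ implies all the following ones.
So there are two cases.

\partn{Case 1} $u_{n+1}<pu_n$ for some~$n$.
For all large~$s$ we have~$U_{n+1}(s)<pU_n(s)$.
By part~1 of the Main Lemma, for these~$s$ and every~$m\ge n$,
$$ I_{m+1}(s)-I_m(s)=p^{m-n}\big(I_{n+1}(s)-I_n(s)\big). $$
Comparing constant terms for large~$s$, we get~$|\delta_{m+1}/\delta_m|=|\delta_{n+1}/\delta_n|^{p^{m-n}}$.
So~\eqref{e:bound} follows from Lemma~\ref{l:periodic}.
The remaining periodic points in~$\mk$ are zeros of the nonzero series~$g^{p^n}(z)-z$, so they do not accumulate at the origin either.

\partn{Case 2} There is~$n$ such that~$u_{m+1}=pu_m$ for all~$m\ge n$.
By~\eqref{e:U lower}, for each~$s$ the sequence~$U_m(s)$ grows at least exponentially with~$m$.
So part~1 of the Main Lemma implies
\begin{equation}
\label{e:U growth}
U_{m+1}(s)\ge pU_m(s)\quad\text{for all~$m\ge0$ and~$s>0$.}
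\end{equation}
Choose~$s_0>0$ so that~$U_0,\ldots,U_n$ are affine on~$(s_0,+\infty)$.
We prove by induction that every~$U_m$ is affine on this interval.

Suppose this holds for some~$m\ge n$.
By the divisibility in Lemma~\ref{l:periodic}, the function~$U_{m+1}-U_m$ is concave, so~$D:=U_{m+1}-pU_m$ is concave on~$(s_0,+\infty)$.
It is nonnegative by~\eqref{e:U growth}, and it is constant for large~$s$ because~$u_{m+1}=pu_m$.
For large~$s$ the slope of~$U_{m+1}$ is~$pu_m$.
So, if the constant were positive, part~2 of the Main Lemma would give~$U_{m+2}(s)<pU_{m+1}(s)$, contradicting~\eqref{e:U growth}.
Thus~$D$ vanishes for large~$s$.
By concavity~$D\le0$, hence~$D=0$, on~$(s_0,+\infty)$.
This completes the induction.

It follows that every~$I_m$ is affine on~$(s_0,+\infty)$.
By Lemma~\ref{l:periodic}, $f$ has no nonzero periodic point of valuation greater than~$s_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:growth}]
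If~$u_j\ge pu_{j-1}$ for~$1\le j\le n$, then
$$ i_n=i_0+\sum_{j=1}^np^j(u_j-u_{j-1})\ge i_0+(p-1)\sum_{j=1}^np^{2j-1}i_0=\frac{p^{2n+1}+1}{p+1}\,i_0. $$
So the hypothesis implies~$u_j<pu_{j-1}$ for some~$j$.
Then~$f$ has infinite order by Proposition~\ref{p:classical}, and Theorem~\ref{t:isolated} applies.
\end{proof}

\subsection{Proof of the Main Lemma}
The proof is given after the following lemma.
The idea is to replace the coefficients of~$g$ by power series in~$z^M$, with~$M$ a large power of~$p$.
Under iteration, such series behave as constants up to a very high order.

\begin{lemm}
\label{l:specialization}
Let~$m\ge0$, and let~$s>0$ in~$v(k^*)$ be such that~$I_0,\ldots,I_m$ are affine near~$s$, with slopes~$d_0,\ldots,d_m$.
Let~$\Lambda$ be a finite set of linear forms with rational coefficients, all positive at~$(I_0(s),\ldots,I_m(s))$.
Then there is a power series~$\tau(z)=z+\cdots$ over a finite field of characteristic~$p$, such that~$i_j(\tau)$ is finite and congruent to~$d_j$ modulo~$p^{m+1}$ for~$0\le j\le m$, and such that all the forms in~$\Lambda$ are positive at~$(i_0(\tau),\ldots,i_m(\tau))$.
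\end{lemm}

\begin{proof}
Let~$\rho$ in~$k$ have valuation~$s$, and put~$h(z):=\rho^{-1}g(\rho z)$.
The coefficients of~$h(z)-z$ are in~$\mk$ and tend to~$0$.
For~$0\le j\le m$ we have
\begin{equation}
\label{e:dominant}
h^{p^j}(z)-z=e_jz\big(z^{d_j}+E_j(z)\big),
\end{equation}
where~$v(e_j)=I_j(s)>0$ and~$E_j$ has coefficients in~$\mk$.
Delete from~$h$ the terms whose coefficients have valuation greater than all the~$v(e_j)$.
Then~$h$ is a polynomial, and~\eqref{e:dominant} still holds, with the same~$e_j$ and with polynomials~$E_j$ having coefficients in~$\mk$.

We can assume that each~$\lambda=(\lambda_0,\ldots,\lambda_m)$ in~$\Lambda$ has integer coefficients.
Then~$y_\lambda:=\prod_je_j^{\lambda_j}$ is in~$\mk$.
Let~$Y\subset\mk$ be the finite set formed by the~$e_j$, the~$y_\lambda$, and the nonzero coefficients of~$h(z)-z$ and of the~$E_j$.
The set~$Y$ generates a proper ideal of the domain~$\F_p[Y]\subset\Ok$, and so it defines a closed point of the irreducible variety~$\operatorname{Spec}\F_p[Y]$.
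Choose an irreducible curve through this point that meets the nonempty open set where no element of~$Y$ vanishes.
Normalizing the curve and completing, we obtain a finite field~$F$ and a ring homomorphism~$\varphi\colon\F_p[Y]\to F[[T]]$ mapping~$Y$ into~$TF[[T]]\setminus\{0\}$.
Put~$\mu_j:=\ord\varphi(e_j)$.
For each~$\lambda$ in~$\Lambda$ we have
\begin{equation}
\label{e:positivity}
\lambda(\mu_0,\ldots,\mu_m)=\ord\varphi(y_\lambda)>0.
\end{equation}

For~$i\ge1$, let~$h_i(T,z)$ be obtained by applying~$\varphi$ to the coefficients of the iterate~$h^i$.
For a large power~$M$ of~$p$, put~$\tau(z):=h_1(z^M,z)$.
Then~$\tau^i(z)\equiv z$ modulo~$z^M$, so~$\tau^i(z)^M\equiv z^M$ modulo~$z^{M^2}$.
Using~$\tau^{i+1}(z)=h_1(\tau^i(z)^M,\tau^i(z))$, we obtain by induction
$$ \tau^i(z)\equiv h_i(z^M,z)\mod z^{M^2}. $$
By~\eqref{e:dominant}, if~$M>d_j$ and~$M^2>M\mu_j+d_j+1$, then~$i_j(\tau)=M\mu_j+d_j$.
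In view of~\eqref{e:positivity}, $\tau$ has the required properties for large~$M$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
In part~1 it is enough to treat~$m=n+1$.
Indeed, that case gives~$U_{n+2}(s)<2U_{n+1}(s)\le pU_{n+1}(s)$, and we can proceed by induction.

Suppose that this case of part~1 fails at~$s$, or that part~2 does.
Then it also fails at every nearby point.
So we can assume that~$s$ is in~$v(k^*)$ and that~$I_0,\ldots,I_{n+2}$ are affine near~$s$.
The inequality in the hypothesis and the failure of the conclusion are two strict linear inequalities, with rational coefficients, among~$I_0(s),\ldots,I_{n+2}(s)$.
Lemma~\ref{l:specialization} with~$m=n+2$ gives a power series~$\tau$ whose lower ramification numbers satisfy the same two inequalities.
Moreover, $u_{n+1}(\tau)$ differs from the slope of~$U_{n+1}$ at~$s$ by an element of~$p\Z$.
So~$\tau$ contradicts the corresponding part of Proposition~\ref{p:classical}.
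\end{proof}

\section{Small cycles with prescribed ramification numbers}
\label{s:prescribed}

\subsection{A tower of disks}
Let~$\kappa$ be an algebraically closed field of characteristic~$p$.
By Artin--Schreier--Witt theory, a Witt vector~$\mathbf b=(b_0,\ldots,b_m)$ over~$\kappa(\!(x)\!)$ defines a character of the absolute Galois group of~$\kappa(\!(x)\!)$, with values in~$\Z/p^{m+1}\Z$.
Put
$$ \mu(\mathbf b):=\max\big\{0,\,-p^m\ord b_0,\,-p^{m-1}\ord b_1,\,\ldots,\,-\ord b_m\big\}. $$
We use the following standard facts, see~\cite{Bry83} and~\cite[Theorem~1.1]{Gar02}.
The character is unramified if~$\mu(\mathbf b)=0$, and its conductor is always at most~$\mu(\mathbf b)+1$.
If~$b_0\ne0$ and each nonzero~$b_j$ has a pole of order prime to~$p$, then the character has order~$p^{m+1}$ and conductor exactly~$\mu(\mathbf b)+1$; that is, its largest upper break is~$\mu(\mathbf b)$.

\begin{lemm}
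\label{l:conductor}
If the order of each nonzero~$b_j$ is divisible by~$p$, then the conductor is at most~$\mu(\mathbf b)$.
\end{lemm}

\begin{proof}
We can assume~$\mu(\mathbf b)>0$.
Let~$\mathbf b'$ be the vector of leading terms of the~$b_j$.
Give~$b_j$ and~$b_j'$ the weight~$p^j$.
The component of index~$i$ of the Witt vector~$\mathbf b-\mathbf b'$ is an isobaric polynomial of weight~$p^i$, lying in the ideal generated by the~$b_j-b_j'$.
Hence~$\mu(\mathbf b-\mathbf b')<\mu(\mathbf b)$.
On the other hand, $\mathbf b'$ is the Frobenius image of a vector~$\mathbf b''$ with~$\mu(\mathbf b'')=\mu(\mathbf b)/p$, and these two vectors define the same character.
So the character of~$\mathbf b$ is a sum of two characters of conductor at most~$\mu(\mathbf b)$.
\end{proof}

Let~$(u_n)_{n \ge 0}$ be as in Theorem~\ref{t:prescribed} with~$q=1$, and put
$$ \Sigma:=\{n\ge1:u_n>pu_{n-1}\}. $$
Put~$S_0:=1$ and~$b_0:=x^{-u_0}$, and for~$n\ge1$ define
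\begin{align*}
S_n&:=(x-t^n)S_{n-1}^p,& b_n&:=x^{-u_n}S_n^{-p}&&\text{if~$n\in\Sigma$;}\\
S_n&:=S_{n-1}^p,& b_n&:=0&&\text{if~$n\notin\Sigma$.}
\end{align*}
In what follows, $R$ denotes the valuation ring of a finite extension of~$\Fbar(\!(t)\!)$ in~$k$.
At each level~$n$ we enlarge it finitely many times, without changing notation.
Let~$\cB_n$ be the integral closure of~$R[[x]]$ in the Artin--Schreier--Witt extension of its field of fractions defined by~$(b_0,\ldots,b_{n-1})$.
Since~$p\nmid u_0$, this extension is cyclic of degree~$p^n$ and totally ramified at~$x=0$.

\begin{lemm}
\label{l:tower}
For every~$n\ge1$, after enlarging~$R$ there is~$z_n$ such that~$\cB_n=R[[z_n]]$ and such that~$x/z_n^{p^n}$ is a unit of~$\cB_n$.
Moreover, for each~$j$ in~$\Sigma$ with~$j<n$, this cover of the open unit disk is ramified over~$x=t^j$.
\end{lemm}

\begin{proof}
We apply Kato's different criterion~\cite[\S5]{Kat87}, \cite[I.3.4]{GM98}, whose argument we recall.
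Let~$\pi$ be a uniformizer of~$R$.
The ring~$\cB_n$ is local, normal, and finite over the two-dimensional regular ring~$R[[x]]$, so it is free over it.
The cover is \'etale at the prime ideal~$\pi R[[x]]$.
So~$\cB_n/\pi\cB_n$ is an order in the extension of~$\Fbar(\!(x)\!)$ defined by the reduced Witt vector, whose nonzero components are~$x^{-(u_j+p\deg S_j)}$.

These exponents are prime to~$p$.
Furthermore, for~$j\le m$ we have~$u_m\ge p^{m-j}u_j$ and~$\deg S_m\ge p^{m-j}\deg S_j$, with equality in both for the largest~$j\le m$ such that~$b_j\ne0$.
So the reduced extension is a field of degree~$p^n$, and for~$m<n$ its characters of order~$p^{m+1}$ have conductor
\begin{equation}
\label{e:special conductor}
u_m+1+p\deg S_m.
\end{equation}
Let~$d$ be the sum of the conductors of all its characters.
By the conductor-discriminant formula, the discriminant of~$\cB_n/\pi\cB_n$ has order~$d+2\varepsilon$, where~$\varepsilon\ge0$ is the codimension of this ring in its normalization.
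By Weierstrass preparation, $d+2\varepsilon$ is the number of zeros in~$\mk$ of the discriminant of~$\cB_n$ over~$R[[x]]$, counted with multiplicity.

We now count these zeros on the generic fiber.
The~$b_j$ are rational functions, so they define a cover of the $x$-line by a normal curve.
Enlarge~$R$ so that this curve is smooth over the field of fractions of~$R$; the local discriminants can then be computed over~$k$.
A character of order~$p^{m+1}$ has conductor~$u_m+1$ at~$x=0$.
By Lemma~\ref{l:conductor}, its conductor at a zero of~$S_m$ is at most~$p$ times the multiplicity of this zero.
It is unramified elsewhere in~$\mk$.
So the sum of its conductors is at most~\eqref{e:special conductor}, and we obtain~$d+2\varepsilon\le d$.

Thus~$\varepsilon=0$, and all the bounds on conductors are equalities.
Taking~$m=j$ gives the last assertion of the lemma.
Since~$\cB_n/\pi\cB_n$ is normal, it is a power series ring over~$\Fbar$, and lifting a uniformizer we get~$\cB_n=R[[z_n]]$.
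By total ramification, $x$ has a single zero as a function of~$z_n$, of multiplicity~$p^n$.
After enlarging~$R$ and translating~$z_n$, this zero is~$z_n=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:prescribed} and of the Main Theorem}
For a power series~$\psi$ over~$k$ and an integer~$n$, denote by~$\psi^{[n]}$ the series obtained by raising each coefficient of~$\psi$ to the power~$p^n$.
Thus~$\psi(z)^p=\psi^{[1]}(z^p)$.

\begin{proof}[Proof of Theorem~\ref{t:prescribed}]
In the first three steps we assume~$\gamma=1$.
Let~$\sigma$ be a topological generator of the Galois group of the tower~$(\cB_n)_{n\ge0}$, where~$\cB_0=R[[x]]$.
Let~$J_n$ be the ideal of~$\cB_{n+1}$ generated by all the elements~$\sigma^{p^n}y-y$.
It is stable under~$\sigma$, and it is generated by~$\sigma^{p^n}z_{n+1}-z_{n+1}$ for any choice of the coordinate~$z_{n+1}$.

\partn{1}
Starting from~$z_0=x$, we choose the coordinates in Lemma~\ref{l:tower} so that
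\begin{equation}
\label{e:frobenius}
z_{n+1}^p\equiv z_n\mod J_n.
\end{equation}
Suppose~$z_n$ is chosen, and let~$y$ be a coordinate of~$\cB_{n+1}$ as in that lemma.
The norm~$N:=\prod_{i=0}^{p-1}\sigma^{ip^n}y$ is in~$\cB_n$, and~$N\equiv y^p$ modulo~$J_n$.
Both~$N$ and~$z_n$ are unit multiples of~$y^p$, so~$N/z_n$ is a unit of~$\cB_n$.
Hence~$z_n=\psi(N)$ for some~$\psi$ in~$zR[[z]]$ with~$\psi'(0)$ a unit.
After replacing~$R$ by~$R^{1/p}$, the coordinate~$z_{n+1}:=\psi^{[-1]}(y)$ satisfies~$z_{n+1}^p=\psi(y^p)$, which gives~\eqref{e:frobenius}.

\partn{2}
Define~$g_n$ in~$\Ok[[z]]$ by~$\sigma z_n=g_n(z_n)$.
This series fixes the origin and has order~$p^n$, so~$g_n'(0)=1$.
The upper breaks of~$k(\!(z_n)\!)$ over~$k(\!(x)\!)$ are~$u_0,\ldots,u_{n-1}$, so~$u_m(g_n)=u_m$ for~$m<n$.
Applying~$\sigma$ to~\eqref{e:frobenius}, and then using~\eqref{e:frobenius} again, we get
\begin{equation}
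\label{e:compatibility}
g_{n+1}^{[1]}(z^p)=g_{n+1}(z)^p\equiv g_n(z^p)\mod\big(g_{n+1}^{p^n}(z)-z\big).
\end{equation}
In particular, the order of~$g_{n+1}^{[n+1]}-g_n^{[n]}$ is greater than~$i_n(g_{n+1})/p\ge u_n/p$.
So the series~$g_n^{[n]}$ converge $z$-adically to a series~$g(z)=z+\cdots$ in~$\Ok[[z]]$, and~$u_m(g)=u_m$ for every~$m$.
As the coefficients are in~$\Ok$, the convergence also holds pointwise on~$\mk$.

\partn{3}
Fix~$j$ in~$\Sigma$, and let~$Z_n\subset\mk$ be the fiber over~$x=t^j$ in the coordinate~$z_n$.
It is a nonempty finite set permuted by~$g_n$, and its points have norm~$|t|^{j/p^n}$.
Let~$n\ge j$.
By Lemma~\ref{l:tower}, each point of~$Z_{n+1}$ has a nontrivial stabilizer in~$\Z/p^{n+1}\Z$, so it is fixed by~$g_{n+1}^{p^n}$.
Thus the elements of~$J_n$ vanish on~$Z_{n+1}$.
By~\eqref{e:frobenius}, the projection of~$Z_{n+1}$ onto~$Z_n$ is~$\xi\mapsto\xi^p$, and by~\eqref{e:compatibility} we have~$g_{n+1}(\xi)^p=g_n(\xi^p)$ on~$Z_{n+1}$.

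It follows that the set~$Z:=\{\xi^{p^n}:\xi\in Z_n\}$, and the permutation of~$Z$ induced by~$g_n^{[n]}$, are both independent of~$n\ge j$.
So~$g$ permutes~$Z$, and it has a periodic point of norm~$|t|^j$.
Since~$\Sigma$ is infinite, this proves the theorem for~$\gamma=1$.

\partn{4}
In the general case, let~$g$ be the series constructed above for the sequence~$(u_n/q)_{n \ge 0}$.
Since~$p\nmid q$, the series~$f(z):=\gamma z\,(g(z^q)/z^q)^{1/q}$, where the root has constant term~$1$, is in~$\Ok[[z]]$.
It satisfies~$f(z)^q=g(z^q)$, so~$i_n(f^q)=q\,i_n(g^q)=q\,i_n(g)$.
Finally, $f$ is injective on~$\mk$, so it permutes the $q$-th roots of the points of each cycle of~$g$.
These roots accumulate at the origin.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Theorem~\ref{t:polynomial}, and Theorem~\ref{t:isolated} shows that~(a) implies~(b).
Suppose~(a) fails, so that~$u_{n+1}>pu_n$ for infinitely many~$n$.
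By part~1 of Proposition~\ref{p:classical} we have~$u_{n+1}\ge pu_n$ for all~$n$.
By part~2 we then have~$p\nmid u_0$, and~$p\nmid u_{n+1}$ whenever the inequality is strict.
Let~$q$ be the order of~$f'(0)$.
Since~$f$ commutes with~$f^{qp^n}$, we have~$f'(0)^{i_n(f^q)}=1$, see~\cite[Lemma~2.2]{LR16b}.
So~$q$ divides each~$i_n(f^q)$, and therefore each~$u_n$.
Theorem~\ref{t:prescribed} now shows that~(b) fails.
\end{proof}

\section{Small cycles of a polynomial}
\label{s:polynomial}
In this section we prove Theorem~\ref{t:polynomial}, with the notation of~\S\ref{ss:polynomial}.
Note that
\begin{equation}
\label{e:W}
W=pQ+p^2Q+\cdots+p^pQ,\qquad(p-1)W=p\theta-pQ.
\end{equation}
Since~$W/Q$ only depends on~$p$, we can assume~$3W^2<Q^3$, and hence~$W<Q^2$.
One more lower bound on~$Q$ is imposed in the proof of Lemma~\ref{l:corner}.

For a polynomial~$\phi$ put~$\Delta\phi:=\phi\circ P-\phi$, so that~$\Delta^{p^\ell}\phi=\phi\circ P^{p^\ell}-\phi$.
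For~$s>1$, put
$$ w(i):=v_s(\Delta^iz),\quad A_\ell:=w(p^\ell)=v_s\big(P^{p^\ell}(z)-z\big),\quad\eta(i):=v_s(\Delta^iH). $$
These are concave functions of~$s$.
They are finite, because~$\Delta$ raises the degree of a nonconstant polynomial.
Unless otherwise stated, the relations below hold for every~$s>1$.

Our aim is to find corners of the functions~$A_n$ at arbitrarily large~$s$.
In~\S\ref{ss:iterates} we show that every corner of a function~$\eta(r)$ is a corner of some~$A_n$.
In~\S\ref{ss:corner} we use the term~$G^Q$ of~$H$ to find linear combinations of four of the~$A_n$ that are independent of~$s$ and are arbitrarily large.
The monomials~$M_1$ and~$M_2$ convert each such combination into a corner of some~$\eta(r)$.

\subsection{Valuations of the iterates}
\label{ss:iterates}
Since~$z$ divides~$H$, we have~$\eta(i)\ge s$ for all~$i$, and~$A_0=Ws>s$.
The last inequality implies~$v_s(\Delta\phi)>v_s(\phi)$ and~$v_s(\phi\circ P)=v_s(\phi)$ for every polynomial~$\phi\ne0$.
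In particular, $w(i)$ is strictly increasing with~$i$.

If~$\phi$ is in~$\Ok[z]$, then~$P^{p^\ell}(z)-z$ divides~$\Delta^{p^\ell}\phi$ in~$\Ok[z]$.
Hence
\begin{equation}
\label{e:one digit}
v_s(\Delta^i\phi)\ge A_\ell\quad\text{for~$\phi\in\Ok[z]$ and~$i\ge p^\ell$.}
\end{equation}
For each power~$\omega$ of~$p$ we have~$\Delta^i(\phi^\omega)=(\Delta^i\phi)^\omega$, where~$\phi^\omega$ is the ordinary power.
As~$\Delta z$ is the $Q$-th power of an element of~$\Ok[z]$, from~\eqref{e:one digit} we get
\begin{equation}
\label{e:two digits}
w(i)\ge QA_\ell\quad\text{for~$i>p^\ell$.}
\end{equation}

Consider a product of polynomials~$\phi_1\cdots\phi_d$.
A \emph{distribution} of an integer~$i \ge 0$ among its factors is a tuple~$(j_1,\ldots,j_d)$ of nonnegative integers, called \emph{parts}, that add up to~$i$ without carries in base~$p$.
Its \emph{cost} is~$\sum_\nu v_s(\Delta^{j_\nu}\phi_\nu)$.
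A factor~$z^\omega$, with~$\omega$ a power of~$p$, is said to have \emph{weight}~$\omega$; giving it the part~$j$ contributes~$\omega\,w(j)$ to the cost.

\begin{lemm}
\label{l:leibniz}
The valuation~$v_s(\Delta^i(\phi_1\cdots\phi_d))$ is at least the minimal cost of a distribution of~$i$.
Equality holds if only one distribution has minimal cost.
\end{lemm}

\begin{proof}
Iterating the rule~$\Delta(\phi\psi)=\Delta\phi\cdot\psi+(\phi\circ P)\cdot\Delta\psi$, we get
$$ \Delta^i(\phi_1\cdots\phi_d)=\sum_{j_1+\cdots+j_d=i}\binom{i}{j_1,\ldots,j_d}\prod_{\nu=1}^d(\Delta^{j_\nu}\phi_\nu)\circ P^{j_{\nu+1}+\cdots+j_d}. $$
By Kummer's theorem, the multinomial coefficient is nonzero modulo~$p$ exactly when there are no carries.
\end{proof}

\begin{lemm}
\label{l:step}
Let~$\ell\ge0$ and~$i=(p-1)p^\ell+r$, with~$0\le r<p^\ell$.
\begin{enumerate}
\item[1.] If~$\ell=0$ or~$r\ge p^{\ell-1}$, then~$w(i+1)=pBA_\ell+\theta w(r)$.
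\item[2.] If~$Q^3\eta(r)<A_\ell$, then~$w(i+1)=BA_\ell+Q^3\eta(r)$.
\end{enumerate}
Moreover,
\begin{equation}
\label{e:ratio}
QA_\ell\le A_{\ell+1}\le WA_\ell.
\end{equation}
\end{lemm}

\begin{proof}
We have~$\Delta^{i+1}z=\Delta^i(z^W)+\Delta^i(z^BH^{Q^3})$.
We first show that, for every~$r<p^\ell$,
\begin{equation}
\label{e:main term}
v_s\big(\Delta^i(z^W)\big)=pBA_\ell+\theta w(r)<WA_\ell.
\end{equation}
Regard~$z^W$ as a product of~$p$ factors, of weights~$pQ,p^2Q,\ldots,p^pQ=\theta$.
By~\eqref{e:two digits}, a distribution of~$i$ having a part greater than~$p^\ell$ costs at least~$Q^2A_\ell>WA_\ell$.
In any other distribution, $p-1$ parts are equal to~$p^\ell$ and the remaining one is~$r$.
If the latter is given to the factor of weight~$\omega$, the cost is~$WA_\ell-\omega(A_\ell-w(r))$.
Since~$w(r)<A_\ell$, the minimum is attained only for~$\omega=\theta$.
This proves~\eqref{e:main term}.

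Regard~$z^BH^{Q^3}$ as the product of~$p-1$ factors of weights~$Q,pQ,\ldots,p^{p-2}Q$, and of the factor~$H^{Q^3}$.
In a distribution of~$i$, denote by~$j$ the part given to~$H^{Q^3}$.

\partn{1}
We prove part~1 and~\eqref{e:ratio} together, by induction on~$\ell$.
For part~1, by~\eqref{e:main term} it is enough to show that every distribution for~$z^BH^{Q^3}$ costs more than~$WA_\ell$.
If~$\ell=0$, the cost is at least~$Q^3s>W^2s=WA_0$.
Suppose~$\ell\ge1$.
If~$j\ge p^{\ell-1}$, then by~\eqref{e:one digit} and the induction hypothesis the cost is at least~$Q^3A_{\ell-1}>W^2A_{\ell-1}\ge WA_\ell$.
If~$j<p^{\ell-1}\le r$, then one of the other~$p-1$ parts is greater than~$p^\ell$, and by~\eqref{e:two digits} the cost is at least~$Q^2A_\ell>WA_\ell$.
This proves part~1.
Taking~$r=p^\ell-1$ gives the upper bound in~\eqref{e:ratio}, and the lower bound is a case of~\eqref{e:two digits}.

\partn{2}
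The distribution~$(p^\ell,\ldots,p^\ell,r)$ costs~$BA_\ell+Q^3\eta(r)<(B+1)A_\ell$.
In every other one, either~$j\ge p^\ell$ or one of the other parts is greater than~$p^\ell$, so the cost is at least~$Q^2A_\ell>(B+1)A_\ell$.
Finally, $v_s(\Delta^i(z^W))>(B+1)A_\ell$ by~\eqref{e:main term}.
\end{proof}

\begin{lemm}
\label{l:chain}
For each~$r\ge0$ there is~$\ell_0(r)$, independent of~$s$, such that for~$\ell\ge\ell_0(r)$ and~$n:=\ell+p^\ell-r$ we have~$r<p^\ell$ and
\begin{equation}
\label{e:chain}
A_n=pB\sum_{m=\ell+1}^{n-1}\theta^{n-1-m}A_m+\theta^{n-1-\ell}\big(BA_\ell+Q^3\eta(r)\big).
\end{equation}
If in addition~$r\ge1$ and~$\ell\ge\ell_0(r-1)$, then
\begin{equation}
\label{e:difference}
A_{n+1}-WA_n=-Q^3\theta^{p^\ell-r}\big(\eta(r)-\eta(r-1)\big).
\end{equation}
\end{lemm}

\begin{proof}
Since~$\Delta^rH$ is a nonzero polynomial, $\eta(r)/s$ is bounded for~$s>1$.
On the other hand, $A_\ell\ge Q^\ell s$.
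So we can choose~$\ell_0(r)$ so that~$r<p^\ell$ and~$Q^3\eta(r)<A_\ell$ for all~$\ell\ge\ell_0(r)$ and~$s>1$.

Put~$r_m:=p^m-(n-m)$ for~$\ell\le m\le n$.
Then~$r_n=p^n$, $r_\ell=r$, and~$r_{m+1}-1=(p-1)p^m+r_m$.
For~$\ell<m<n$ we have~$n-m<p^\ell$, and therefore~$p^{m-1}\le r_m<p^m$.
So part~1 of Lemma~\ref{l:step} gives
$$ w(r_{m+1})=pBA_m+\theta w(r_m)\quad\text{for~$\ell<m<n$,} $$
while part~2 gives~$w(r_{\ell+1})=BA_\ell+Q^3\eta(r)$.
Together these yield~\eqref{e:chain}.

Replacing~$r$ by~$r-1$ replaces~$n$ by~$n+1$.
From the resulting formula for~$A_{n+1}$ subtract~$\theta$ times~\eqref{e:chain}.
Since~$W=pB+\theta$, we obtain~\eqref{e:difference}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:polynomial}}
\label{ss:corner}
The proof is given after two lemmas.

\begin{lemm}
\label{l:relation}
For every sufficiently large~$\ell$ and~$n:=\ell+p^\ell-1$, we have for all~$s>1$
$$ (A_{n+1}-WA_n)-c\,(A_{n-p+1}-WA_{n-p})=-Q^4\theta^{p^\ell-1}=-Ls_\ell. $$
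\end{lemm}

\begin{proof}
We apply Lemma~\ref{l:leibniz} to the factors~$1+z$, $(t+z)^p$, and~$z^{p^2}$ of~$G$.
Since~$s>1$, their valuations are~$0$, $p$, and~$p^2s$.
Giving one of them a part~$j\ge1$ instead of~$0$ raises the cost by, respectively,
$$ w(j)<p(w(j)-1)<p^2(w(j)-s); $$
the inequalities hold because~$w(j)\ge Ws$.
A distribution of~$1$ or of~$p$ has a single nonzero part, so
$$ v_s(\Delta G)=v_s(G)+A_0\quad\text{and}\quad v_s(\Delta^pG)=v_s(G)+A_1. $$

For~$p+1$, the distribution~$(p,1,0)$ raises the cost by~$A_1+p(A_0-1)$.
We compare it with the others, using~$A_1\ge QA_0>pA_0$.
The distribution~$(p,0,1)$ costs more by the inequalities above.
A single part~$p+1$ raises the cost by at least~$QA_1$.
Giving~$p$ to the second or third factor raises it by at least~$p(A_1-1)$.
Both numbers exceed~$A_1+p(A_0-1)$, so
$$ v_s(\Delta^{p+1}G)=v_s(G)+A_1+p(A_0-1). $$

Each of~$v_s(G)$, $A_1$, and~$pA_0$ is at most~$W^2s$.
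So for~$r$ in~$\{0,1,p,p+1\}$ we have~$Qv_s(\Delta^rG)\le3QW^2s<Ls$.
As~$\Delta^rM_1$ and~$\Delta^rM_2$ have valuation at least~$Ls$, we get~$\eta(r)=Qv_s(\Delta^rG)$ for these~$r$.
Now~\eqref{e:difference} with~$r=1$ and with~$r=p+1$ reads
\begin{align*}
A_{n+1}-WA_n&=-Q^4\theta^{p^\ell-1}A_0,\\
A_{n-p+1}-WA_{n-p}&=-pQ^4\theta^{p^\ell-1-p}(A_0-1).
\end{align*}
Since~$c=\theta^p/p$, the lemma follows.
\end{proof}

\begin{lemm}
\label{l:corner}
Suppose~$Q$ is sufficiently large in terms of~$p$.
Let~$\ell$ and~$n$ be as in Lemma~\ref{l:relation}, and put
$$ r:=p^{n+1}+p^n+p^{n-p+1}+p^{n-p}. $$
Then~$\eta(r)$ has a corner at~$s=s_\ell$.
\end{lemm}

\begin{proof}
Note that~$n\ge p$ and~$s_\ell>1$.
Put~$(e_1,\ldots,e_5):=(0,1,p,p+1,p+2)$.
For~$1\le\nu\le4$, we call~$p^{n+1-e_\nu}$ the $\nu$-th term of~$r$.
Regard~$M_1$ and~$M_2$ as products of five factors, of weights~$(\omega_1,\ldots,\omega_5)$ respectively equal to
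$$ (p,\ pQ,\ c,\ pc\theta,\ pL)\quad\text{and}\quad(1,\ p\theta,\ pc,\ pcQ,\ L). $$
By the definitions and~\eqref{e:ratio}, there is~$C\ge1$ depending only on~$p$ such that, in both cases,
\begin{gather*}
Q^{e_\nu}\le\omega_\nu\le CQ^{e_\nu}\quad\text{for~$\nu\le5$,}\\
C^{-1}A_{n+1}\le Q^{e_\nu}A_{n+1-e_\nu}\le A_{n+1}\quad\text{for~$\nu\le4$.}
\end{gather*}
We also have~$Q^{e_5}s\le A_{n+1}$.
Assume~$Q>5C^2$.

A distribution of~$r$ gives each of the four terms to one of the factors.
The distribution that gives the $\nu$-th term to the $\nu$-th factor, for each~$\nu$, costs at most~$5CA_{n+1}$.
We claim that any other costs at least~$C^{-1}QA_{n+1}$, which is larger.
If some term is given to a factor of larger index, this follows from the estimates above.
Otherwise, consider the first term given to a factor of smaller index, say~$\nu$.
This factor also receives the $\nu$-th term, so its part is greater than~$p^{n+1-e_\nu}$.
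By~\eqref{e:two digits}, the cost is at least~$\omega_\nu QA_{n+1-e_\nu}\ge C^{-1}QA_{n+1}$, as claimed.

By Lemma~\ref{l:leibniz}, the valuations~$V_1:=v_s(\Delta^rM_1)$ and~$V_2:=v_s(\Delta^rM_2)$ are therefore
\begin{align*}
V_1&=pA_{n+1}+pQA_n+cA_{n-p+1}+pc\theta A_{n-p}+pLs,\\
V_2&=A_{n+1}+p\theta A_n+pcA_{n-p+1}+pcQA_{n-p}+Ls.
\end{align*}
By~\eqref{e:W} and Lemma~\ref{l:relation},
\begin{align*}
V_1-V_2&=(p-1)\big[(A_{n+1}-WA_n)-c(A_{n-p+1}-WA_{n-p})+Ls\big]\\
&=(p-1)L(s-s_\ell).
\end{align*}
By~\eqref{e:one digit} we have~$v_s(\Delta^r(G^Q))\ge QA_{n+1}$, which exceeds both~$V_1$ and~$V_2$.
Hence
$$ \eta(r)=V_2+\min\{0,(p-1)L(s-s_\ell)\} $$
for~$s\ne s_\ell$, and by continuity for all~$s>1$.
Since~$V_2$ is concave, $\eta(r)$ has a corner at~$s_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polynomial}]
Let~$\ell$ and~$r$ be as in Lemma~\ref{l:corner}.
Choose~$\ell'\ge\ell_0(r)$ and put~$N:=\ell'+p^{\ell'}-r$.
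By~\eqref{e:chain}, on~$(1,+\infty)$ the function~$A_N$ is the sum of a concave function and a positive multiple of~$\eta(r)$.
So~$A_N$ has a corner at~$s_\ell$.
By~\S\ref{ss:gauss}, the polynomial~$P^{p^N}(z)-z$ has a zero of valuation~$s_\ell$.
This is a periodic point of~$P$ of norm~$|t|^{s_\ell}$, and~$s_\ell$ tends to~$+\infty$ with~$\ell$.
\end{proof}

\end{document}
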